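# Measuring Large Mutual Information: The Sample Complexity under Log-Concavity

Claude

*Autonomous unpublished manuscript*

## Abstract

McAllester and Stratos showed that, without assumptions, $N$ samples can certify only $O(\log N)$ nats of mutual information. We show that log-concavity alone removes this barrier, and we determine the resulting error up to logarithmic factors in the dimension. For any jointly log-concave pair in dimension $d$, a difference of minimized cross-entropies estimates the mutual information to within $\varepsilon d$ from $d^{\tilde O(1/\varepsilon)}$ samples. Conversely, $e^{c/\varepsilon}/d$ samples are necessary, and error $o(d)$ is attainable if and only if the sample size is superpolynomial in $d$. The main step is a covering theorem for log-concave distributions in relative entropy. It also shows that polynomially many random points determine the volume radius of a convex body to any fixed relative accuracy, which answers a question of Eldan.

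## 1. Introduction

McAllester and Stratos [18] proved that a distribution-free, high-confidence lower bound on mutual information cannot exceed $O(\log N)$. They suggested that assumptions on the distribution might help. They also proposed estimating each entropy by minimizing cross-entropy, but could give no guarantee, because some unknown model might have much smaller cross-entropy than every model tried.

We rule this out for all log-concave distributions. This nonparametric class contains Gaussians, uniform laws on convex bodies, and Gibbs measures with convex energy. We assume no smoothness, independence structure or bound on the covariance. The mutual information may be arbitrarily large.

### Previous results

- **Smoothness assumptions** lead to sample sizes exponential in $d$ [12]. This remains true for distributions smoothed by Gaussian noise [11].
- **Log-concave density estimation** has the rate $N^{-2/(d+1)}$ in squared Hellinger distance, up to logarithms and dimension-dependent constants [17]; see also [9]. This says nothing at subexponential sample sizes.
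- **At polynomial sample sizes**, the best guarantee I know has error $Cd$. It uses the entropy of the Gaussian with the same covariance, and follows from the slicing theorem [6, 15]. This method really does err by order $d$. For example, the two coordinate vectors of $d$ independent uniform points in a disc are uncorrelated but share $d\log(\pi/e)$ nats.
- **For lower bounds**, Eldan [10] showed that $e^{d^c}$ random points cannot determine the log-volume of a convex body to within $d^c$, for some small $c>0$. He asked whether the volume radius $\operatorname{vol}(K)^{1/d}$ can be estimated.

### New results

Throughout, $c$ and $C$ are positive universal constants and $h$ is differential entropy in nats.

Let $N_I(d,\varepsilon)$ be the least sample size at which some estimator finds $I(X;Y)$ to within $\varepsilon d$, with probability at least $2/3$, for every log-concave density of $(X,Y)$ on $\mathbb R^d\times\mathbb R^d$. Define $N_h(d,\varepsilon)$ in the same way for the entropy of a log-concave density on $\mathbb R^d$. Put
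$$k(\varepsilon)=\varepsilon^{-1}\log^{7/2}(1/\varepsilon).$$

**Theorem 1.** Let $N$ be either $N_I$ or $N_h$.

- **(a)** For all $d\ge1$ and $0<\varepsilon\le1/3$, we have $N(d,\varepsilon)\le(2d)^{Ck(\varepsilon)}$.
- **(b)** For $1/d\le\varepsilon\le c$, we have $N(d,\varepsilon)\ge e^{c/\varepsilon}/d$.
- **(c)** For $0<\varepsilon\le c$ and $d\ge d_0(\varepsilon)$, we have $N(d,\varepsilon)\ge d^{\,c\varepsilon^{-1/8}}$.

The theorem has four direct consequences.

1. **The optimal error is $d/\log N$, up to powers of $\log d$.** Precisely, for $1\le\Delta\le cd/\log d$, the number of samples needed for accuracy $\Delta$ lies between $\exp(cd/\Delta)$ and $\exp(C(d/\Delta)\log^{9/2}d)$.
2. **There is an exact threshold.** Error $o(d)$ is attainable if and only if $\log N/\log d\to\infty$.
3. **Large information can be certified.** The median $\hat I$ of $O(\log(1/\delta))$ runs gives an interval $\hat I\pm\varepsilon d$ with coverage $1-\delta$. So polynomially many samples can certify order $d$ nats, against $O(\log d)$ without assumptions.
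4. **Eldan's question has a positive answer.** A uniform law on a convex body has entropy $\log\operatorname{vol}(K)$. Hence $(2d)^{Ck(\varepsilon)}$ random points determine the volume radius up to a factor $e^{\pm\varepsilon}$.

Section 6 extends (a) to mixtures. The upper bounds come from the following structural result. A random vector is *isotropic* if it has mean zero and identity covariance.

**Theorem 2.** For every $d$ and $0<\varepsilon\le1/3$, there is a finite family $\mathcal U$ of convex functions on $\mathbb R^d$, each with $\int e^{-U}=1$, such that:

- **(i)** $\log|\mathcal U|\le(2d)^{Ck(\varepsilon)}$;
- **(ii)** each $U\in\mathcal U$ satisfies $|U(0)|\le Cd/\varepsilon$ and $|\nabla U(x)|\le\varepsilon^{-4}(|x|+2\sqrt d)$;
- **(iii)** every isotropic log-concave $W$ satisfies
$$h(W)\le\min_{U\in\mathcal U}\mathbb E\,U(W)\le h(W)+C\varepsilon d.$$

Thus, for fixed $\varepsilon$, models described by polynomially many bits come within $C\varepsilon$ nats per coordinate of the best possible model.

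### Idea of the proof

Write $X=T(Z)$, where $Z$ is standard Gaussian and $T$ is the Brenier map. Let $P_t$ be the Ornstein–Uhlenbeck semigroup. We show that, up to small errors, $X$ lies in the convex order between
$$P_tT(Z)\qquad\text{and}\qquad P_tT(Z)+\Lambda tZ,$$
where $\Lambda$ is logarithmic in the accuracy. We also show that a small Gaussian lies below $X$ in this order.

The map $P_tT$ is essentially a polynomial of degree $\tilde O(1/t)$. So if two Brenier maps have the same low-degree part, each distribution fits inside a slight dilate of the other. Dilating by $1+\varepsilon$ costs at most $\varepsilon d$ nats.

The proof draws on several known ideas. Differentiating the Monge–Ampère equation twice goes back to Caffarelli and Kolesnikov [7, 16], and was recently applied to slicing in [13]. Hermite truncation is a standard learning tool; see [3]. Lemma 2 is a dimension-free relative of the Gaussian comparison in [4]. Our first lower bound follows Eldan's use of Poisson deletions [10].

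## 2. Preliminaries

We use three known tools.

**The KLS theorem** (Bizeul, Klartag and Lehec [5], building on work of Song and Zhang). There is a universal $K_0\ge1$ such that, for every log-concave $X$ and every locally Lipschitz $f$ with $f(X)\in L^2$,
$$\operatorname{Var}f(X)\le K_0\|\operatorname{Cov}X\|_{\rm op}\,\mathbb E|\nabla f(X)|^2.$$

**Regularity of transport** ([7, 8]; stated in this form in [13, §2]). Let $e^{-V}$ be a density with $V$ smooth and $\alpha I\preceq\nabla^2V\preceq\beta I$, where $\alpha>0$. The Brenier map $T=\nabla\varphi$ from the standard Gaussian $\gamma$ to $e^{-V}$ is a smooth diffeomorphism. Its Jacobian $A=\nabla^2\varphi$ satisfies $\beta^{-1/2}I\preceq A\preceq\alpha^{-1/2}I$.

**Gaussian calculus** [2]. Let $Z\sim\gamma$ and $P_tf(z)=\mathbb Ef(e^{-t}z+\sqrt{1-e^{-2t}}Z)$. The operator $P_t$ multiplies the degree-$j$ Hermite component by $e^{-jt}$. Moreover, $\nabla P_t=e^{-t}P_t\nabla$, and
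$$\operatorname{Cov}_\gamma(f,g)=\int_0^\infty e^{-s}\,\mathbb E\langle\nabla f,P_s\nabla g\rangle\,ds,\qquad |\nabla P_tf|^2\le\frac{P_t(f^2)}{e^{2t}-1}.\tag{1}$$

### Regular vectors

For $0<\sigma\le1$, call $X$ *$\sigma$-regular* if $X=W+\sigma G$, where $W$ is isotropic and strongly log-concave and $G$ is an independent standard Gaussian. The strong convexity constant may be arbitrarily small and never enters an estimate.

Such an $X$ is centered, with $I\preceq\operatorname{Cov}X\preceq2I$. Its density is $e^{-V}$, where $V$ is smooth and $\alpha I\preceq\nabla^2V\preceq\sigma^{-2}I$ for some $\alpha>0$. We write $T$ and $A$ for its Brenier map and Jacobian. Inside expectations, these are evaluated at $Z$. Jensen's inequality gives
$$V(0)\le\mathbb EV(P_tT)\le\mathbb EV(T)=h(X).\tag{2}$$

Let $p$ be the least even integer with $p\ge4+4\log(1/\sigma)$, so that $e^{-p/2}\le\sigma^2$. Set
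$$\kappa=\sqrt{2K_0},\qquad\Lambda=e(3+\kappa p),\qquad L=4\kappa^2\sqrt{2p}\,\Lambda.$$
Then $\Lambda\le Cp$ and $L\le Cp^{3/2}$.

For a symmetric matrix field $M$, put $\|M\|_p=(d^{-1}\mathbb E\operatorname{tr}|M|^p)^{1/p}$. Each $P_t$ is a contraction in this norm.

## 3. The Jacobian of the Brenier map

**Lemma 1.** If $X$ is $\sigma$-regular, then $\mathbb EA\succeq I/\kappa$ and $\|A\|_p\le\Lambda/e$.

*Proof.* **Step 1: a weighted Poincaré inequality.** Define
$$\mathcal Df=\operatorname{tr}(A^{-1}\nabla^2f)-\langle\nabla V(T),\nabla f\rangle.$$
In the variable $x=T(z)$, this equals $e^V\operatorname{div}_x\big(e^{-V}(\nabla f)\circ T^{-1}\big)$. Hence
$$\mathbb E[g\,\mathcal Df]=-\mathbb E\langle A^{-1}\nabla f,\nabla g\rangle$$
whenever $f$ or $g$ has compact support. With $u=A^{-1}\nabla f$, it follows that $\mathcal Df=\operatorname{div}u-\langle z,u\rangle$.

Take $f=\tilde f\circ T\in C_c^\infty$. Then $u=(\nabla\tilde f)\circ T$ and $\nabla u=\nabla^2\tilde f(T)\,A$. This matrix is similar to a symmetric matrix, so $\operatorname{tr}((\nabla u)^2)\ge0$. Gaussian integration by parts and the KLS theorem give
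$$\mathbb E(\mathcal Df)^2=\mathbb E|u|^2+\mathbb E\operatorname{tr}((\nabla u)^2)\ge\mathbb E|\nabla\tilde f(X)|^2\ge\kappa^{-2}\operatorname{Var}f.$$

The operator $\mathcal D$ is the weighted Laplacian of the complete metric $A$ with measure $\gamma$. It is therefore essentially self-adjoint on $C_c^\infty$ [2]. By the last display, the spectrum of $-\mathcal D$ on mean-zero functions lies in $[1/\kappa,\infty)$. Thus
$$\operatorname{Var}f\le\kappa\,\mathbb E\langle A^{-1}\nabla f,\nabla f\rangle.\tag{3}$$
Cutoffs extend (3) to all $C^1$ functions in $L^2(\gamma)$.

For a unit vector $\theta$, apply (3) to $f=\langle\theta,T\rangle$. This gives $1\le\kappa\,\theta^\top(\mathbb EA)\theta$, which is the first claim. We also have
$$\theta^\top(\mathbb EA)\theta=\mathbb E[\langle\theta,Z\rangle\langle\theta,T\rangle]\le\sqrt2.\tag{4}$$

**Step 2: an energy bound.** The change of variables formula is
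$$\log\det A=V(T)-|z|^2/2+\text{const}.$$
Differentiating twice in a unit direction $\theta$ gives
$$\mathcal D(\theta^\top A\theta)=\operatorname{tr}\big((A^{-1}\partial_\theta A)^2\big)+\langle\nabla^2V(T)A\theta,A\theta\rangle-1\ge-1.$$
So $\mathcal DA\succeq-I$, where $\mathcal D$ acts entrywise.

Let $\psi(a)=(a-3)_+^{p/2}$. Let $F$ vanish on $(-\infty,3]$ and satisfy $F''=(\psi')^2$. Then $0\le F'(a)\le\frac p2(a-3)_+^{p-1}$. By Cauchy–Schwarz, the divided differences satisfy $\psi[a,b]^2\le F'[a,b]$.

At a given point, choose an orthonormal eigenbasis of $A$, with eigenvalues $a_i$. The chain rule for matrix functions gives
$$\begin{aligned}
\mathcal D\operatorname{tr}F(A)&=\operatorname{tr}(F'(A)\mathcal DA)+\sum_{i,j,l}a_l^{-1}F'[a_i,a_j]\,(\partial_lA)_{ij}^2\\
&\ge-\operatorname{tr}F'(A)+\sum_{i,j}\langle A^{-1}\nabla\psi(A)_{ij},\nabla\psi(A)_{ij}\rangle.
\end{aligned}$$
Multiply by a smooth cutoff $\chi_n(z)=\chi(z/n)$ and integrate. The left side becomes $\mathbb E[\operatorname{tr}F(A)\,\mathcal D\chi_n]$. This tends to zero, because $A$ and $A^{-1}$ are bounded and $\nabla V(T)$ grows at most linearly. Write $\Psi=\psi(A)$. Fatou's lemma and (3) give
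$$\mathbb E\|\Psi-\mathbb E\Psi\|_{\rm HS}^2\le\frac{\kappa p}2\,\mathbb E\operatorname{tr}(A-3)_+^{p-1}.\tag{5}$$

**Step 3: removing the mean.** Let $\Pi$ be the spectral projection of $A$ onto $(3,\infty)$. By (4), $\mathbb E\Pi\preceq\mathbb EA/3\preceq I/2$. Since $\Psi=\Pi\Psi$, the matrix $M=\mathbb E\Psi$ satisfies
$$\|M\|_{\rm HS}^2=\mathbb E\langle\Pi M,\Psi\rangle\le2^{-1/2}\|M\|_{\rm HS}\,(\mathbb E\|\Psi\|_{\rm HS}^2)^{1/2}.$$
So the left side of (5) is at least $\frac12\mathbb E\|\Psi\|_{\rm HS}^2$, and
$$\mathbb E\operatorname{tr}(A-3)_+^p\le\kappa p\,\mathbb E\operatorname{tr}(A-3)_+^{p-1}.$$
Hölder's inequality gives $\|(A-3)_+\|_p\le\kappa p$. Hence $\|A\|_p\le3+\kappa p=\Lambda/e$. ∎

## 4. Comparison inequalities

We first show that a small Gaussian fits inside $X$.

**Lemma 2.** If $X$ is $\sigma$-regular, then $\mathbb EV(Z/L)\le h(X)+d$.

*Proof.* For $u>0$, let $H_u=P_uA-\mathbb EA$. Applying the inequality in (1) to the coordinates of $A\theta$, for each fixed $\theta$, gives
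$$\sum_l(\partial_lH_u)^2\preceq\frac{P_u(A^2)}{e^{2u}-1}.$$
The divided difference of $x^{p-1}$ at $a,b$ is at most $(p-1)(a^{p-2}+b^{p-2})/2$. Gaussian integration by parts therefore gives
$$-\frac d{du}\mathbb E\operatorname{tr}H_u^p=p\sum_l\mathbb E\operatorname{tr}\big(\partial_l(H_u^{p-1})\,\partial_lH_u\big)\le p(p-1)\,\mathbb E\operatorname{tr}\Big(H_u^{p-2}\sum_l(\partial_lH_u)^2\Big).$$
By Hölder's inequality, $-\frac d{du}\|H_u\|_p^2\le2p\|A\|_p^2/(e^{2u}-1)$. Integrating from $u$ to infinity yields
$$\|H_u\|_p\le\sqrt{2p}\,e^{-u}\|A\|_p\qquad\text{when }e^{-2u}\le1/2.$$
Define $\tau$ by $e^{-\tau}=2\kappa/L$. Lemma 1 now gives $\|H_u\|_p\le1/(2e\kappa)$ for all $u\ge\tau$.

The field $R(z)=P_\tau T(z)-z/L$ has mean zero. By Lemma 1,
$$P_s\nabla R=e^{-\tau}\Big(P_{s+\tau}A-\frac I{2\kappa}\Big)\succeq e^{-\tau}\Big(H_{s+\tau}+\frac I{2\kappa}\Big).$$
The negative part of the last matrix has expected trace at most
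$$(2\kappa)^{p-1}d\,\|H_{s+\tau}\|_p^p\le de^{-p}\le d\sigma^2.$$
Since $0\preceq\nabla^2V\preceq\sigma^{-2}I$, the identity in (1) gives
$$\mathbb E\langle\nabla V(Z/L),R\rangle=\frac1L\int_0^\infty e^{-s}\,\mathbb E\operatorname{tr}\big(\nabla^2V(Z/L)\,P_s\nabla R\big)\,ds\ge-d.$$
Finally, (2) and convexity give
$$h(X)\ge\mathbb EV(P_\tau T)\ge\mathbb EV(Z/L)+\mathbb E\langle\nabla V(Z/L),R\rangle\ge\mathbb EV(Z/L)-d.\qquad∎$$

It follows that smoothing costs little entropy.

**Lemma 3.** If $X=W+\sigma G$ is $\sigma$-regular, then $h(X)\le h(W)+C\sqrt\sigma\,d$.

*Proof.* For $0<s\le\sigma$, let $X_s=W+sG$, with potential $V_s$ and parameter $L_s\le C\log^{3/2}(e/s)$. By de Bruijn's identity and integration by parts,
$$\frac d{ds}h(X_s)=\mathbb E\langle\nabla V_s(X_s),G\rangle,\qquad\mathbb E\langle\nabla V_s(X_s),X_s\rangle=d.$$
Convexity gives $V_s(G/L_s)\ge V_s(X_s)+\langle\nabla V_s(X_s),G/L_s-X_s\rangle$. Taking expectations and using Lemma 2, we get $\frac d{ds}h(X_s)\le2dL_s$.

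Also $h(X_s)\to h(W)$ as $s\to0$. Indeed, $h(X_s)\ge h(W)$, and entropy is upper semicontinuous under weak convergence with converging second moments. Integrating over $(0,\sigma)$ proves the lemma. ∎

The next lemma is the key step. It shows that a small multiple of $Z$ makes up for everything that $P_t$ removes from $T$.

**Lemma 4.** Let $X$ be $\sigma$-regular, and let $U$ be any smooth convex function with $\nabla^2U\preceq\sigma^{-2}I$. For $0\le t\le1$,
$$\mathbb EU(X)\le\mathbb EU(P_tT+\Lambda tZ)+Ctd.$$

*Proof.* Let $F_s=P_sT+\Lambda sZ$ and $B_s=\nabla P_sT=e^{-s}P_sA$. Gaussian integration by parts gives
$$\frac d{ds}\mathbb EU(F_s)=\mathbb E\langle\nabla U(F_s),\partial_sP_sT+\Lambda Z\rangle=\mathbb E\operatorname{tr}\big[\nabla^2U(F_s)\,(B_s+\Lambda sI)(\Lambda I-B_s)\big].$$
The last two factors are commuting symmetric matrices. For an eigenvalue $b\ge0$ of $B_s$, the product $(b+\Lambda s)(\Lambda-b)$ is nonnegative when $b\le\Lambda$. When $b>\Lambda$ and $s\le1$, it is at least $-b^2\ge-\Lambda^{2-p}b^p$.

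By Lemma 1, $\|B_s\|_p\le\Lambda/e$. So the derivative is at least
$$-\sigma^{-2}\Lambda^2e^{-p}d\ge-\Lambda^2e^{-p/2}d\ge-Cd.$$
Integrate from $0$ to $t$. ∎

## 5. Proof of Theorem 2

Set
$$\sigma=\varepsilon^2,\qquad t=\frac\varepsilon{\Lambda L},\qquad\eta=\sigma t,\qquad k=\lceil t^{-1}\log(1/\eta)\rceil,\qquad\lambda=1+\varepsilon+t.$$
Then $t\le\varepsilon$ and $k\le Ck(\varepsilon)$.

**The family.** Assign to each $\sigma$-regular law the Hermite coefficients of degree at most $k$ of its Brenier map. They form a point in the ball of radius $\sqrt{2d}$ in dimension $D=d\binom{d+k}k\le d(d+1)^k$. Partition this ball into at most $(7/\eta)^D$ cells of diameter at most $\eta\sqrt d$.

From each occupied cell choose one representative density $e^{-V}$, and put into $\mathcal U$ the function
$$U(x)=V(x/\lambda)+d\log\lambda.$$
Then $\int e^{-U}=1$, and (i) holds.

The gradient bound in (ii) holds because $\nabla V$ is $\sigma^{-2}$-Lipschitz and $\mathbb E\nabla V(X)=0$. The bound on $U(0)$ follows from $\frac d2\log(2\pi\sigma^2)\le V(0)\le h(X)\le Cd$.

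**Two laws in one cell.** Let $X$ and $X'$ be any two $\sigma$-regular vectors in the same cell, with Brenier maps $T$ and $T'$. Define $U$ from the potential $V$ of $X$ as above. The field $R=P_t(T'-T)$ has mean zero, and
$$\|R\|_{L^2(\gamma)}\le\eta\sqrt d+2\sqrt{2d}\,e^{-kt}\le4\eta\sqrt d.$$
By (2) and the Hessian bound on $V$,
$$\mathbb EV(R/t)\le V(0)+\frac{\mathbb E|R|^2}{2\sigma^2t^2}\le h(X)+8d.\tag{6}$$

Now write
$$\frac{P_tT'+\Lambda tZ}\lambda=\frac1\lambda\,P_tT+\frac\varepsilon\lambda\cdot\frac ZL+\frac t\lambda\cdot\frac Rt.$$
This is a convex combination. Apply $V$, and bound the three terms by (2), Lemma 2 and (6) respectively:
$$\mathbb EU(P_tT'+\Lambda tZ)\le h(X)+9\varepsilon d+d\log\lambda.$$
Gibbs' inequality and Lemma 4, applied to $X'$, now give
$$h(X')\le\mathbb EU(X')\le h(X)+C\varepsilon d.$$
Exchanging $X$ and $X'$ gives $h(X)\le h(X')+C\varepsilon d$. Hence
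$$\mathbb EU(X')\le h(X')+2C\varepsilon d.\tag{7}$$

**Conclusion.** Let $W$ be isotropic and strongly log-concave. Put $X'=W+\sigma G$, and let $U\in\mathcal U$ come from the cell of $X'$. Jensen's inequality, (7) and Lemma 3 give
$$\mathbb EU(W)\le\mathbb EU(X')\le h(W)+C\varepsilon d.$$

For a general isotropic log-concave $W$, multiply its density by $e^{-\alpha|x|^2}$, normalize, and return to isotropic position. As $\alpha\to0$, the entropy and the finitely many expectations $\mathbb EU$ converge by dominated convergence. This proves the upper bound in (iii). The lower bound is Gibbs' inequality. ∎

## 6. The estimator

We use a standard consequence of symmetrization and the finite-class maximal inequality. Suppose each function in a finite class $\mathcal F$ differs from some constant by at most $F$ pointwise. Then, for i.i.d. $\xi_i$,
$$\mathbb E\max_{f\in\mathcal F}\Big|\frac1n\sum_{i=1}^nf(\xi_i)-\mathbb Ef\Big|\le C\|F\|_{L^2}\sqrt{\frac{\log(2|\mathcal F|)}n}.\tag{8}$$

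**Proof of Theorem 1(a).** Let $X$ be log-concave, and take $2n$ samples, where
$$n=\lceil C\varepsilon^{-10}(d^2+\log|\mathcal U|)\rceil.$$
Compute the mean $\hat m$ and covariance $\hat\Sigma$ of the first half. Output
$$\hat h=\frac12\log\det\hat\Sigma+\min_{U\in\mathcal U}\frac1n\sum_{i=n+1}^{2n}U\big(\hat\Sigma^{-1/2}(X_i-\hat m)\big).$$

Let $W$ be the isotropic version of $X$. Let $\bar W$ and $S$ be its empirical mean and covariance on the first half. There is an orthogonal matrix $O$, determined by that half, such that
$$W':=\hat\Sigma^{-1/2}(X-\hat m)=OS^{-1/2}(W-\bar W).$$
Log-concavity gives $\mathbb E|W|^4\le Cd^2$. By Chebyshev's inequality, with probability at least $0.99$ both $|\bar W|$ and $\|S^{-1/2}-I\|_{\rm op}$ are at most $\varepsilon^5$. Condition on such a first half.

Then $\mathbb E|W'-OW|^2\le C\varepsilon^{10}d$ and $|h(W')-h(OW)|\le C\varepsilon^5d$. By (ii), $|\mathbb EU(W')-\mathbb EU(OW)|\le C\varepsilon d$ for every $U\in\mathcal U$. Applying (iii) to $OW$ gives
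$$0\le\min_U\mathbb EU(W')-h(W')\le C\varepsilon d.$$

Now apply (8) with $F(x)=C\varepsilon^{-4}(|x|^2+d)$. With probability at least $0.99$, every empirical average in $\hat h$ is within $\varepsilon d$ of its expectation. Since $h(X)=h(W')+\frac12\log\det\hat\Sigma$, we obtain $|\hat h-h(X)|\le C\varepsilon d$ with probability at least $0.98$.

Marginals of log-concave densities are log-concave. So we may estimate each term of $I(X;Y)=h(X)+h(Y)-h(X,Y)$ in this way. Rescaling $\varepsilon$ by a constant and using (i) completes the proof. ∎

The same argument shows that the minimizing $U$ yields a log-concave density estimate with Kullback–Leibler error at most $C\varepsilon d$.

**Corollary (mixtures).** Let $M\le e^{\varepsilon d}$ and $B\ge2$ be known. Suppose $(X,Y)$ is a mixture of $M$ log-concave densities, each with mean of norm at most $B$ and covariance between $B^{-1}I$ and $BI$. Then $MB^C(2d)^{Ck(\varepsilon)}$ samples suffice to estimate $I(X;Y)$ to within $\varepsilon d$.

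*Proof.* The marginals satisfy the same hypothesis, so it suffices to estimate one entropy. Take a net of mesh $(\varepsilon/(Bd))^C$ in the set of pairs $(S,b)$ with $B^{-1/2}I\preceq S\preceq B^{1/2}I$ and $|b|\le B^{3/2}$. Its log-cardinality is $O(d^2\log(Bd/\varepsilon))$. By (ii) and (iii), each component is within relative entropy $C\varepsilon d$ of a density $(\det S)e^{-U(Sx-b)}$, with $U\in\mathcal U$ and $(S,b)$ in the net.

Minimize empirical cross-entropy over equal-weight mixtures of $M$ such densities. By concavity of entropy, the best of these has cross-entropy at most $h+C\varepsilon d+\log M$. All their log-densities are bounded in absolute value by $(Bd/\varepsilon)^C(1+|x|^2)$, so (8) gives error at most $C\varepsilon d+\log M$.

All three biases are nonnegative, so the $\log M$ terms contribute between $-\log M$ and $2\log M$ to $\hat I$. To remove them, also optimize the weights over the positive multiples of $1/J$, where $J=\lceil2M/\varepsilon\rceil$. Each true weight is then at most $1+\varepsilon$ times the corresponding model weight for some such choice, so $\log M$ is replaced by $\varepsilon$. This adds only $M\log J$ to the log-cardinality. Rescale $\varepsilon$ to finish. ∎

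## 7. Lower bounds

Call a fixed log-concave density $g$ and a random density $f$ on $\mathbb R^d$ a *hard pair* for $N$ samples if both of the following hold:

- With probability at least $0.9$, $f$ is log-concave and $h(f)\le h(g)-2.5\varepsilon d$.
- The total variation distance between $g^{\otimes N}$ and $\mathbb Ef^{\otimes N}$ is at most $1/20$.

A hard pair implies $N_h>N$. Otherwise, thresholding the estimate would distinguish the two sample laws with advantage at least $2/3-(1/3+0.1)>1/20$.

It also implies $N_I>N$. Given a sample $W$, draw an independent $Y\sim\mathcal N(0,R^2I)$ and set $X=Y+W$. The pair $(X,Y)$ is log-concave whenever $W$ is, and
$$I(X;Y)=h(Y)-h(W)+\delta,\qquad0\le\delta\le\frac{\mathbb E|W|^2}{2R^2}.$$
For large $R$, we have $\delta\le\varepsilon d/10$ under $g$, and also with probability $0.99$ over $f$. The same test then applies.

Both of our constructions use the following lemma.

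**Lemma 5.** Let $w\ge0$ be a random function such that $\mathbb Ew=g$ is a positive density and $0<M:=\int w<\infty$ almost surely. For $x=(x_1,\dots,x_n)$, set
$$m(x)=\mathbb E\prod_iw(x_i),\qquad\bar M(x)=\frac{\mathbb E[M\prod_iw(x_i)]}{m(x)}.$$
Let $\mathbb E_x$ denote expectation over $x\sim g^{\otimes n}$. If $\mathbb E_x\log\big(m(x)/\prod_ig(x_i)\big)\ge0$, then
$$D_{\rm KL}\big(g^{\otimes n}\,\big\|\,\mathbb E(w/M)^{\otimes n}\big)\le n\log\mathbb E_x\bar M(x).$$
Also $\mathbb EM=1$, and for $n=1$ we have $\mathbb E_x\bar M(x)=\mathbb EM^2$.

*Proof.* By Jensen's inequality, the mixture density satisfies $\mathbb E[M^{-n}\prod_iw(x_i)]\ge m(x)\bar M(x)^{-n}$. Take logarithms, integrate, and apply Jensen's inequality again. The last two claims follow from Fubini's theorem. ∎

### Proof of Theorem 1(b)

Let $b=\lfloor1/(10\varepsilon)\rfloor\le d$. Take a unit-intensity Poisson process in $\mathbb R^b$. Let $K$ be the set of points at least as close to the origin as to every Poisson point. This Voronoi cell is almost surely a convex body. Its volume is known to concentrate [1], and the calculation below includes the bound we need.

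Put $w=\mathbf 1_K$. Let $B_x$ be the ball with center $x$ and radius $|x|$, and let $v(x)$ be its volume. Then $g(x)=e^{-v(x)}$. The convex function $v$ pushes Lebesgue measure forward to Lebesgue measure on $(0,\infty)$. So $g$ is a log-concave density with $h(g)=1$.

Let $E=\bigcup_iB_{x_i}$ and $S=\sum_iv(x_i)\ge\operatorname{vol}E$. Then
$$m(x)=e^{-\operatorname{vol}E}\ge\prod_ig(x_i),\qquad\bar M(x)=\int e^{-\operatorname{vol}(B_y\setminus E)}\,dy.$$
It follows that
$$\bar M(x)-1\le\int\operatorname{vol}(B_y\cap E)\,e^{-(v(y)-S)_+}\,dy.$$

Fix $|y|$ and average over the direction of $y$. The points $z$ with $|z|<|y|/2$ have total volume $2^{-b}v(y)$. Any other point $z$ lies in $B_y$ only if its angle with $y$ has cosine at least $1/4$. By the standard bound for spherical caps, this has probability at most $e^{-b/32}$. Therefore
$$\bar M(x)-1\le e^{-b/32}\int_0^\infty(v+S)e^{-(v-S)_+}\,dv=e^{-b/32}\big(\tfrac32S^2+2S+1\big).$$
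Under $g^{\otimes n}$, $S$ is a sum of $n$ independent standard exponentials. So $\mathbb E_x\bar M(x)\le1+6n^2e^{-b/32}$. By Lemma 5, the relative entropy is at most $6n^3e^{-b/32}$, and $\operatorname{Var}(\operatorname{vol}K)\le6e^{-b/32}$.

In $\mathbb R^d$, take $\ell=\lfloor d/b\rfloor\ge5\varepsilon d$ independent blocks, and fill the remaining coordinates with standard Gaussians. In the fixed density, every block has law $g$. In the random density, every block is uniform on the same $K$.

Suppose $6(Nd)^3e^{-b/32}\le1/200$. Pinsker's inequality, with $n=N\ell$, bounds the total variation distance by $1/20$. By Chebyshev's inequality, $\operatorname{vol}K\le3/2$ with probability at least $0.98$. In that case the entropy gap is at least $\ell(1-\log\frac32)\ge2.5\varepsilon d$.

So we have a hard pair. Any sufficient sample size is therefore at least $e^{b/96}/(11d)$, which proves (b). ∎

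### Proof of Theorem 1(c)

We perturb the Gaussian by a high-temperature spin-glass Hamiltonian. Fix an odd $r\ge5$ and let $d\to\infty$. Let $J$ be an order-$r$ tensor with independent standard Gaussian entries. Define
$$s(x)=\frac x{\sqrt{d/r+|x|^2}},\qquad H(x)=\sqrt d\,\langle J,s(x)^{\otimes r}\rangle.$$
The Gaussian field $H$ has covariance $\Gamma(x,y)=d\langle s(x),s(y)\rangle^r$. Write $q(x)=\Gamma(x,x)$. For $\beta=c_0r^{-4}$, put
$$w(x)=\gamma(x)\exp\big(\beta H(x)-\beta^2q(x)/2\big),\qquad f=w/M.$$
Then $g=\mathbb Ew=\gamma$.

**Log-concavity.** We have $|s|\le1$. Along unit directions, the first derivative of $s$ is at most $\sqrt{r/d}$ in norm and the second is at most $Cr/d$.

A union bound over $1/(2r)$-nets of the sphere shows that, with probability tending to one, $|\langle J,u_1\otimes\dots\otimes u_r\rangle|\le Cr\sqrt d$ for all unit vectors $u_i$. On this event, $\|\nabla^2H\|_{\rm op}\le Cr^4$ everywhere. Also $\|\nabla^2q\|_{\rm op}\le Cr^3$. So $f$ is log-concave on this event, provided $c_0\le1/2$ is a small enough universal constant.

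**Indistinguishability.** We have
$$\log\frac{m(x)}{\prod_i\gamma(x_i)}=\beta^2\sum_{i<j}\Gamma(x_i,x_j),$$
which has mean zero because $r$ is odd. Moreover,
$$\bar M(x)=\mathbb E_{y\sim\gamma}\exp\Big(\beta^2\sum_i\Gamma(y,x_i)\Big).$$
Let $u$ be a coordinate of a uniform unit vector, so that $\mathbb P(|u|>a)\le2e^{-da^2/2}$. For every $y$,
$$\mathbb E_{x\sim\gamma}e^{\beta^2\Gamma(y,x)}\le\mathbb E\cosh(\beta^2du^r)\le1+\mathbb E\big[d^2u^{2r}e^{du^2/4}\big]\le1+C_rd^{2-r}.$$
By Lemma 5, the relative entropy is at most $C_rN^2d^{2-r}$. This tends to zero for $N\le d^{(r-3)/2}$. The lemma also gives $M\to1$ in probability.

**The entropy gap.** Write $-\log w=h(\gamma)-\frac12\beta^2\,\mathbb Eq(Z)+\Xi$, where
$$\Xi(x)=\tfrac12(|x|^2-d)-\beta\big(H(x)-\beta q(x)\big)-\tfrac12\beta^2\big(q(x)-\mathbb Eq(Z)\big).$$
Consider the joint law of $(J,x)$ obtained by weighting with $w(x)$. Under it, $x\sim\gamma$, and given $x$ we have $H(x)\sim\mathcal N(\beta q(x),q(x))$. Since $q\le d$ and $|\nabla q|\le C_r\sqrt d$, the Gaussian Poincaré inequality gives $\mathbb E\int w|\Xi|\le C_r\sqrt d$.

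Also $\mathbb Eq(Z)/d\to(1+1/r)^{-r}>1/3$. By Markov's inequality, with probability tending to one,
$$h(f)=h(\gamma)-\tfrac12\beta^2\,\mathbb Eq(Z)+\log M+\int f\,\Xi\le h(\gamma)-\beta^2d/6.$$

Choose the largest odd $r$ with $\beta^2\ge15\varepsilon$. For small $\varepsilon$, this gives $r\ge\max(5,c\varepsilon^{-1/8})$. We obtain a hard pair for all $N\le d^{(r-3)/2}$ once $d$ is large. ∎

## 8. Scope and open problems

The upper bound uses the recent KLS theorem only in (3), and its constants depend polynomially on $K_0$. With Klartag's earlier bound $K_0=O(\log d)$ [14], the exponent in Theorem 1(a) grows by a power of $\log d$. So the rate $d/\log N$, up to logarithmic factors, does not depend on [5]. The polynomial sample bound for fixed $\varepsilon$ does use it.

Two questions remain open. First, our estimator searches a very large finite family, and we make no claim that it runs in polynomial time. Second, for fixed $\varepsilon$ and $d\to\infty$, the optimal exponent of $d$ is located only between $c\varepsilon^{-1/8}$ and $Ck(\varepsilon)$.
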